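\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^\top}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qedstar}{\hfill$\star$}

\begin{document}

\title{On the sample complexity of optimal resource sharing\\ under the arrival of new agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed stock of $p$ resources is to be shared among $T$ agents, who are drawn independently from an unknown distribution and must be given their share on arrival. The regret of a policy is the expected utility it loses relative to waiting for all agents. We prove that a record of $T$ past agents, times a factor polynomial in $p$, $\log T$ and $1/\epsilon$, is almost as good as knowing the distribution. For every distribution and every budget, such a record yields a policy with regret at most $(1+\epsilon)R^\star+\epsilon$, where $R^\star$ is the regret of the optimal policy for that very distribution and budget. Utilities are bounded, consumptions are non-negative, and local constraints are arbitrary convex sets; non-convex ones add $p$ to the bound. No density or non-degeneracy condition is used. The record also gives a confidence interval for $R^\star$. Its length is optimal in $T$ up to logarithmic factors. The proof rests on a general result: any finite-state dynamic program with i.i.d.\ inputs and terminal cost in $[0,1]$ can be solved to accuracy $\epsilon$ from a number of input samples that is nearly linear in the horizon and logarithmic in the number of states. Dynamic programming with the empirical distribution can require a number that is quadratic in the horizon.
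\end{abstract}

\section{Introduction}\label{sec:intro}

In freight booking, seat inventory control and order fulfillment, limited resources are divided among heterogeneous agents who do not all show up at once \cite{TvR,BKK}. For agents drawn from an unknown distribution, Falsone et al.\ \cite{FMZPG} showed that the number of agents served by a non-degenerate linear program gives a confidence interval for the probability that one more agent would change the allocation. Their tool was the scenario approach \cite{GC22}, which has since grown into a general theory of compression \cite{CG23} with a tight upper bound \cite{PT}. The motivation in \cite{FMZPG} is a practical decision: should the operator commit to a plan, or keep it open for latecomers? A probability of change does not say how much is lost by committing, nor which commitments to make. This paper answers both questions from data alone.

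We study $T$ agents who arrive one by one and share $p$ resources. Each agent has its own set of options, which may be a polytope, a general convex set or a set of indivisible bundles. A policy selects an option for each agent on arrival and never revises it. Its regret is the expected shortfall relative to the allocation computed after all agents are seen. The smallest regret $R^\star$ is the value of waiting. It is the optimal value of a dynamic program, whose formulation requires the distribution.

Our main result is that a record of $\tilde O(T)$ past agents can replace the distribution, where $\tilde O$ hides logarithmic factors and, for the moment, $p$ and the accuracy $\epsilon$ are fixed. On every instance, the extra loss from not knowing the distribution is at most $\epsilon(1+R^\star)$ for convex agents, and at most $p$ more in general. With a record of order $T/\log T$ the extra loss can be of order $\sqrt{T/\log T}$, even though $R^\star\le 1/T$.

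There are two obstacles. First, the record contains only polylogarithmically many agents per stage, so the same data must serve many stages, and the dynamic program can overfit them. We compute the value functions by bisection of the time axis, with one batch of data for each level of the bisection, and we make the coarse levels slightly more risk averse than the fine ones. Second, the record determines the expected utility of a policy only to within about $\sqrt T$, whereas $R^\star$ may be bounded. We therefore rewrite the regret, up to a constant, as a sum of non-negative costs. Each cost is the sensitivity of a smoothed resource sharing problem to fixing the share of one new agent. We show that these sensitivities can be estimated with small \emph{relative} error, even when they are caused by rare events.

Earlier work bounds the regret for particular classes of distributions. It is bounded for finitely many agent types \cite{AG,VB}, also when their probabilities are unknown \cite{LZ}. It is logarithmic, or nearly so, under regularity and non-degeneracy conditions \cite{Lueker,LiYe}. It is of order $\log^2T$ in the worst case for finitely many consumption vectors with regular utility densities \cite{JMZ,ZhangA}, and it can grow with any exponent below $1/2$ when the densities thin out \cite{BKK,ZhangB}. Besbes et al.\ \cite{BKK} ask for one near-optimal algorithm that is agnostic to such features. They propose a policy that simulates future arrivals and inherits the guarantees of algorithms satisfying certain conditions; a related method is learned from historical traces in \cite{Sinclair}. A single historical trace gives polylogarithmic regret under regularity conditions \cite{Xu,Feng}, and few traces give multiplicative guarantees for large budgets \cite{Faw}. These three papers also allow non-identical distributions, which we do not. The optimal policy for a single item can be learned from a number of traces independent of $T$ \cite{JKMS}. We know of no earlier result that matches $R^\star$ within a factor $1+\epsilon$, for all distributions and budgets, from $\tilde O(T)$ samples.

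Our general result on dynamic programming belongs with the work on Markov decision processes with a generative model. There, optimal sample sizes for coarse accuracies are obtained by arguments that use independent samples at different states \cite{AKY,LWCC}. Here all states share one record. Variance reduction \cite{Sidford} can work with shared samples, but it needs a number that is superlinear in the horizon, and the bounds of \cite{Wan} for exogenous inputs grow with the size of the input space. We borrow three ideas. From \cite{AMK} we take the use of variance-sensitive concentration at the true value functions. From \cite{VB} we take the decomposition of regret into one-step hindsight losses. Our smoothing is the exponential mechanism of \cite{MT}, applied to resource prices.

Section~\ref{sec:problem} sets up the problem, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelims} develops the tools, which are combined in Section~\ref{sec:proofs}. Section~\ref{sec:example} proves the lower bound on a cargo loading example, and Section~\ref{sec:conc} lists open questions.

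\section{Problem statement: resource sharing with irrevocable commitments}\label{sec:problem}

An \emph{agent} is a compact set $\delta\subset[0,1]\times\bR_+^p$ that contains the origin. A point $(u,a)\in\delta$ is an option with utility $u$ and resource consumption $a$, and the origin stands for refusing the agent. The agents $\delta_1,\dots,\delta_T$ are i.i.d.\ with distribution $\bP$. Given a budget $B\in\bR^p$ with positive entries, an operator who waits for all of them obtains
\begin{equation}\label{eq:F}
F=\max\Big\{\sum_{t=1}^Tu_t:\ (u_t,a_t)\in\delta_t,\ \sum_{t=1}^Ta_t\le B\Big\},
\end{equation}
where vector inequalities hold entry by entry.

\begin{remark}
An agent $(c,d,A)$ of \cite{FMZPG} with $A\ge0$ corresponds to the convex set $\{(-c\T x,Ax):0\le x\le d,\ c\T x\le0\}$, with utilities scaled to at most one. Our local constraints are more general than those of \cite{FMZPG}. On the other hand, we require bounded utilities, non-negative consumptions and inequality budgets. The cargo loading problem of \cite{FMZPG} meets these requirements, with $p=2$. \qedstar
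\end{remark}

A \emph{policy} $\pi$ selects $(u_t,a_t)\in\delta_t$ as a possibly randomized function of $\delta_1,\dots,\delta_t$, in such a way that $\sum_ta_t\le B$ always holds. Its regret and the optimal regret are
\[
R(\pi)=\bE\Big[F-\sum_{t=1}^Tu_t\Big],\qquad R^\star=\inf_\pi R(\pi).
\]
The infimum includes policies tailored to $\bP$, $B$ and $T$. Thus $R(\pi)-R^\star$ is exactly the expected utility that $\pi$ gives up relative to the best policy.

The operator knows $T$ and $B$, but not $\bP$. It holds a \emph{record} of $m$ past agents, which are i.i.d.\ with distribution $\bP$ and independent of $\delta_1,\dots,\delta_T$. If a policy $\hat\pi$ is built from the record, then $R(\hat\pi)$ is evaluated with the record held fixed, and so it is a random variable.

Throughout, $C$ denotes a sufficiently large absolute constant that may change from one occurrence to the next. Logarithms are natural, $\one$ is the all-ones vector, and all maps are taken to be measurable.

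\section{Main results: learning the optimal policy from a record}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\epsilon,\beta\in(0,1)$ and $\Lambda=\log(4pT/\epsilon)$, and suppose that
\begin{equation}\label{eq:m}
m\ge C\,\epsilon^{-2}\,T\,\Lambda^4\big(p\Lambda+\log(1/\beta)\big).
\end{equation}
For every budget $B$ there is a rule that maps the record to a policy $\hat\pi$ and a number $\hat R$ with the following property. For every $\bP$, with probability at least $1-\beta$,
\begin{align}
R(\hat\pi)&\le(1+\epsilon)R^\star+\epsilon p\Lambda+\chi p,\label{eq:main1}\\
|\hat R-R^\star|&\le\epsilon R^\star+Cp\Lambda.\label{eq:main2}
\end{align}
Here $\chi=0$ if the agents are almost surely convex, and $\chi=1$ otherwise.
\end{thm}

The proof is given in Section~\ref{sec:proofs}. Applying the theorem with $\epsilon/(Cp\Lambda)$ in place of $\epsilon$ shows that $\tilde O(p^3T/\epsilon^2)$ past agents give
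\[
R(\hat\pi)\le(1+\epsilon)R^\star+\epsilon+\chi p .
\]
So every regret bound that holds for a policy with access to $\bP$ also holds for one fixed data-driven rule, up to this factor and these additive terms. This applies to bounded, logarithmic and polynomial regret alike, and the rule need not be told which case it faces. Inequality \eqref{eq:main2} is a two-sided, distribution-free certificate for the value of waiting. The operator can compare it with the cost of a delay before the first agent arrives.

The dependence on $T$ in \eqref{eq:m} cannot be improved by more than logarithmic factors.

\begin{thm}\label{thm:lower}
Let $T$ be sufficiently large, $p=1$ and $B=T/2$. There are two distributions of convex agents, each with $R^\star\le1/T$, such that the following holds. If $m\le T/(288\log T)$, then every rule has $\bE R(\hat\pi)\ge C^{-1}\sqrt{T/\log T}$ under at least one of them.
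\end{thm}

The proof is in Section~\ref{sec:example}. On the same two instances, Theorem~\ref{thm:main} with $\beta=1/T$ gives $\bE R(\hat\pi)=O(1)$ from $\tilde O(T)$ past agents.

Theorem~\ref{thm:main} relies on a result about general dynamic programs. Let $\cS$ be a finite set and $s_0\in\cS$. At stage $t=1,\dots,T$ an input $\delta_t$ is revealed. The controller then picks $s_t$ in a given non-empty set $\cN_t(s_{t-1})\subseteq\cS$ and pays $c_t(s_{t-1},s_t,\delta_t)$. The inputs are i.i.d.\ with unknown distribution $\bP$ on an arbitrary space. The cost functions are known, and for some positive integer $H$ they satisfy
\begin{equation}\label{eq:costs}
0\le c_t(s,s',\delta)\le H,\qquad |c_t(s,s',\delta)-c_t(s,s',\delta')|\le1
\end{equation}
for all arguments. Let $J(\pi)$ be the expected total cost of a policy $\pi$, and let $J^\star$ be its minimum.

\begin{thm}\label{thm:dp}
Let $\epsilon,\beta\in(0,1)$ and $\Lambda_0=\log(4TH/\epsilon)$. From
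\[
m\ge C\,\epsilon^{-2}\,T\,\Lambda_0^4\big(\Lambda_0+\log(|\cS|/\beta)\big)
\]
independent samples of the input one can construct a policy $\hat\pi$ and a number $\hat J$ such that, for every $\bP$, with probability at least $1-\beta$,
\[
J(\hat\pi)-J^\star\le\epsilon(1+J^\star),\qquad|\hat J-J^\star|\le\epsilon(1+J^\star).
\]
\end{thm}

The proof is also given in Section~\ref{sec:proofs}.

\begin{remark}
Theorem~\ref{thm:dp} covers every known finite-state system $s_t=f_t(s_{t-1},x_t,\delta_t)$ with control $x_t$ and terminal cost in $[0,1]$. Allow all transitions, charge one unit for a transition that no control can realize under $\delta_t$, and add the terminal cost to $c_T$. If the learned policy ever asks for such a transition, continue arbitrarily; the true cost is then at most the unit charged. Hence $\tilde O(T\log|\cS|/\epsilon^2)$ samples give an $\epsilon$-optimal policy. A control that must be chosen before the input is seen can be stored in the state. \qedstar
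\end{remark}

\begin{remark}\label{rem:plugin}
The usual method solves the dynamic program for the empirical distribution and acts greedily on its value function. It does not satisfy Theorem~\ref{thm:dp}.

To see this, let $m\ge T\ge4$, and let $\delta$ be uniform on $\{1,\dots,2mT\}$. The states are $\mathsf{wait}=s_0$, $\mathsf{done}$, and one state $\mathsf{hold}_k$ for each input value $k$. Staying in $\mathsf{wait}$ costs $\eta=T/(8m)$, and staying in any other state is free. The moves $\mathsf{wait}\to\mathsf{hold}_k$ and $\mathsf{hold}_k\to\mathsf{done}$ are free if $\delta=k$ and cost one otherwise. There are no other moves, and ending outside $\mathsf{done}$ costs one. Clearly $J^\star\le1$.

With at least $T/2$ stages left, the empirical cost-to-go of $\mathsf{wait}$ is at most $(1-1/m)^{T/4}<1-\eta$. For an input outside the record, every alternative to waiting has empirical total cost at least one. With probability at least $1/2$ all inputs lie outside the record, and then the greedy policy waits for $\lfloor T/2\rfloor$ stages. Its expected cost is therefore at least $T^2/(48m)$. \qedstar
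\end{remark}

\section{Preliminary results}\label{sec:prelims}

\subsection{Preliminary results based on concentration of measure}

For a positive function $X$ and a probability measure $Q$, write $\|X\|_{q,Q}=(\bE_QX^q)^{1/q}$. The first lemma shows that a small increase of the exponent absorbs the sampling error, up to a remainder of order $1/n$.

\begin{lemma}\label{lem:norm}
Let $X$ be a fixed positive function with $\sup X\le2\inf X$, and let $\hat\bP$ be the empirical measure of $n\ge2$ independent samples from $\bP$. Let $1\le q<q+\theta\le2$ and $L\ge1$, and put
\begin{equation}\label{eq:gamma}
\gamma=\frac{CL}{n\theta}.
\end{equation}
With probability at least $1-2e^{-L}$,
\[
\|X\|_{q,\hat\bP}\le e^\gamma\|X\|_{q+\theta,\bP}\quad\text{and}\quad\|X\|_{q,\bP}\le e^\gamma\|X\|_{q+\theta,\hat\bP}.
\]
\end{lemma}

\begin{proof}
Scale $X$ so that $Z=X^q$ takes values in $[1,4]$. By Bernstein's inequality and its empirical version \cite[Theorem 4]{MP}, with probability at least $1-2e^{-L}$ we have
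\begin{equation}\label{eq:bern}
\bE_{Q'}Z-\bE_QZ\le C\sqrt{L\Var_Q(Z)/n}+CL/n
\end{equation}
for both $(Q,Q')=(\bP,\hat\bP)$ and $(Q,Q')=(\hat\bP,\bP)$.

Let $r=1+\theta/q\in[1+\theta/2,2]$. On $[1,4]$ the function $z^r$ has slope between $0$ and $8$, and its second derivative is at least $\theta/8$. Using \eqref{eq:bern} with the arithmetic--geometric mean inequality, and then strong convexity, we get
\[
(\bE_{Q'}Z)^r\le(\bE_QZ)^r+\frac{\theta}{16}\Var_Q(Z)+\gamma\le\bE_QZ^r+\gamma\le e^\gamma\,\bE_QZ^r .
\]
Taking roots of order $q+\theta$ gives both claims.
\end{proof}

The second lemma concerns averages over all subsets of a sample, that is, U-statistics. Hoeffding's classical bound treats such an average as $n/k$ independent observations; see \cite{Blanc} for a recent use. That would give small relative error only for $n/k$ of order $\sup f/\bE f$. For functions that are stable in a multiplicative sense, a logarithmic ratio $n/k$ suffices.

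\begin{lemma}\label{lem:U}
Let $f$ be a positive symmetric function of $k\ge1$ arguments with $\sup f\le K\inf f$. Suppose that replacing one argument multiplies $f$ by at most $e^2$. Let $U$ be the average of $f$ over all $k$-element subsets of $n>k$ i.i.d.\ samples, and put $v=60(k/n)\log(K\sqrt{8k})$. Then, for $\epsilon\in(0,1]$,
\[
\Pr\{|\log U-\log\bE f|>\epsilon\}\le2e^{-\epsilon^2/(16v)}.
\]
\end{lemma}

\begin{proof}
We may assume $v\le\epsilon/2$, since otherwise the bound exceeds one. Put $\alpha=k/n$, so that $e^2\alpha\le v/8\le1/16$.

First hold the sample fixed. Let $I$ be a random $k$-element set of indices, chosen with probability proportional to the value of $f$ on it, and let $\rho_i=\Pr\{i\in I\}$. Let $U_i^+$ and $U_i^-$ be the averages of $f$ over the subsets that contain $i$ and that avoid $i$. Then
\[
U=\alpha U_i^++(1-\alpha)U_i^-,\qquad\rho_i=\alpha U_i^+/U,\qquad1-\rho_i=(1-\alpha)U_i^-/U .
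\]
Take a uniform subset that avoids $i$, and replace a random member by $i$. The result is a uniform subset that contains $i$. Hence $U_i^+\le e^2U_i^-$, which gives $U_i^+\le e^2U$ and $\rho_i\le e^2\alpha$.

Let $\mu$ be the law of a random set that includes each index independently with probability $\alpha$. Such a set has exactly $k$ elements with probability at least $1/\sqrt{8k}$ \cite[Chapter 10, Lemma 7]{MS}. So the law of $I$ has density at most $K\sqrt{8k}$ with respect to $\mu$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Writing $\mathrm{kl}$ for the binary relative entropy, we obtain
\[
\log(K\sqrt{8k})\ge\sum_{i=1}^n\mathrm{kl}(\rho_i\|\alpha)\ge\sum_{i=1}^n\frac{(\rho_i-\alpha)^2}{2\max\{\rho_i,\alpha\}}\ge\frac1{2e^2\alpha}\sum_{i=1}^n(\rho_i-\alpha)^2 .
\]
Set $Z=\log U$ and $Z_i=\log U_i^-$. Then $|Z-Z_i|=|\log(1-\alpha)-\log(1-\rho_i)|\le2|\rho_i-\alpha|$. Therefore, for every sample,
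\begin{equation}\label{eq:loo}
|Z-Z_i|\le v,\qquad\sum_{i=1}^n(Z-Z_i)^2\le v .
\end{equation}

Now let the sample be random. Since $Z_i$ does not depend on the $i$-th sample, the modified logarithmic Sobolev inequality \cite[Theorem 6.6]{BLM} gives, for every real $\tau$,
\[
\tau\,\bE[Ze^{\tau Z}]-\bE[e^{\tau Z}]\log\bE[e^{\tau Z}]\le\sum_{i=1}^n\bE\big[e^{\tau Z}\phi(-\tau(Z-Z_i))\big],\qquad\phi(x)=e^x-x-1 .
\]
We have $\phi(x)\le x^2$ for $|x|\le1$. So for $|\tau|\le1/v$ the right side is at most $v\tau^2\bE e^{\tau Z}$, by \eqref{eq:loo}. This says that the derivative of $\tau^{-1}\log\bE e^{\tau Z}$ is at most $v$. Integrating from $0$ gives
\[
\log\bE e^{\tau(Z-\bE Z)}\le v\tau^2\qquad(|\tau|\le1/v).
\]
As $\bE U=\bE f$, the choice $\tau=1$ and Jensen's inequality yield $0\le\log\bE f-\bE Z\le v\le\epsilon/2$. The choices $\tau=\pm\epsilon/(4v)$ and Markov's inequality yield $\Pr\{|Z-\bE Z|>\epsilon/2\}\le2e^{-\epsilon^2/(16v)}$.
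\end{proof}

\subsection{Preliminary results based on dynamic programming}\label{sec:operators}

Consider the setting of Theorem~\ref{thm:dp}, and suppose here that all costs are multiples of $1/M$ for a positive integer $M$. We enlarge the state to $z=(s,y)$, where $y$ is one plus the cost paid so far. After stage $t$ it lies in
\[
\cZ_t=\cS\times\{1,1+1/M,\dots,1+tH\},
\]
and it starts at $z_0=(s_0,1)$. Let $\cC_t$ be the set of positive functions $f$ on $\cZ_t$ such that $f(s,y)$ is non-decreasing in $y$ and $f(s,y)/y$ is non-increasing in $y$. For $f\in\cC_t$ and $z=(s,y)\in\cZ_{t-1}$, define
\[
X_{f,z}(\delta)=\min_{s'\in\cN_t(s)}f\big(s',y+c_t(s,s',\delta)\big),\qquad(\cB_t^qf)(z)=\|X_{f,z}\|_{q,\bP}.
\]
The operator $\hat\cB_t^q$ is defined in the same way, with the empirical measure $\hat\bP$ of a batch of $n$ samples in place of $\bP$. For $j<k$ we write $\cB^q_{j,k}=\cB^q_{j+1}\cdots\cB^q_k$, and likewise $\hat\cB^q_{j,k}$.

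These operators are monotone and positively homogeneous in $f$, and non-decreasing in $q$. They map $\cC_t$ into $\cC_{t-1}$, because $1\le(y'+c)/(y+c)\le y'/y$ whenever $y\le y'$ and $c\ge0$. By \eqref{eq:costs} and $y\ge1$, changing $\delta$ multiplies $y+c_t(s,s',\delta)$ by at most two. Hence
\begin{equation}\label{eq:ratio}
\sup X_{f,z}\le2\inf X_{f,z}\qquad(f\in\cC_t).
\end{equation}

Let $Y\in\cC_T$ be the function $Y(s,y)=y$. Since $(\cB_t^qf)^q=\cB_t^1(f^q)$, the $q$-th power of $\cB^q_{0,T}Y$ is the value function for the terminal cost $y_T^q$. Thus $(\cB^q_{0,T}Y)(z_0)=\min_\pi(\bE y_T^q)^{1/q}$. As $1\le y_T\le1+TH$, it follows that
\begin{equation}\label{eq:top}
1+J^\star\le(\cB^q_{0,T}Y)(z_0)\le(1+TH)^{q-1}(1+J^\star)\qquad(q\ge1).
\end{equation}

The next statement shows that one batch can be reused over a whole time interval, as long as we only want to estimate a value.

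\begin{proposition}\label{prop:sandwich}
Fix $0\le j<k\le T$, a function $f\in\cC_k$ that does not depend on the batch, and $q\in[1+\theta,2-\theta]$. Let $\gamma$ be as in \eqref{eq:gamma}. With probability at least $1-4T|\cZ_T|e^{-L}$,
\[
e^{-\gamma(k-j)}\cB^{q-\theta}_{j,k}f\le\hat\cB^q_{j,k}f\le e^{\gamma(k-j)}\cB^{q+\theta}_{j,k}f\qquad\text{on }\cZ_j .
\]
\end{proposition}

\begin{proof}
Let $f_t^\pm=\cB^{q\pm\theta}_{t,k}f$ and $\hat f_t=\hat\cB^q_{t,k}f$, all equal to $f$ for $t=k$. The functions $f_t^\pm$ do not depend on the batch. By \eqref{eq:ratio}, Lemma~\ref{lem:norm} applies to $X_{f_t^\pm,z}$ for each $t$ and $z$. A union bound shows that, with the stated probability,
\[
\hat\cB_t^qf_t^+\le e^\gamma f_{t-1}^+\quad\text{and}\quad\hat\cB_t^qf_t^-\ge e^{-\gamma}f_{t-1}^-\qquad(j<t\le k).
\]
Suppose that $e^{-\gamma(k-t)}f_t^-\le\hat f_t\le e^{\gamma(k-t)}f_t^+$, as is true for $t=k$. Applying the monotone and homogeneous operator $\hat\cB_t^q$ gives the same inequalities for $t-1$. The claim follows by induction.
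\end{proof}

\subsection{Preliminary results based on duality}\label{sec:duality}

We return to resource sharing. Let $N=\lceil T^2/\epsilon\rceil$, and choose the unit of each resource so that $B=N\one$. Put
\[
\cS=\{0,\dots,N\}^p,\qquad\Gamma=\log|\cS|=p\log(N+1),\qquad H=\lceil T+\Gamma\rceil,
\]
and let $w(\delta,x)=\max\{u:(u,a)\in\delta,\ a\le x\}$ for $x\ge0$. A \emph{grid policy} starts from $b_0=B$. On seeing $\delta_t$ it chooses $b_t\in\cS$ with $b_t\le b_{t-1}$, and it serves an option that attains $w(\delta_t,b_{t-1}-b_t)$. Let $R^\star_{\rm g}$ be the smallest regret of a grid policy.

\begin{lemma}\label{lem:grid}
We have $R^\star\le R^\star_{\rm g}\le R^\star+p$. If the agents are almost surely convex, then $R^\star_{\rm g}\le R^\star+\epsilon$.
\end{lemma}

\begin{proof}
The first inequality is clear. For the others, we simulate an arbitrary policy and modify its choices $(u_t,a_t)$.

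For convex agents, multiply each choice by $1-T/N$ and round its consumption up to integers. The total consumption of each resource is at most $(N-T)+T=N$. The utility lost is at most $T^2/N\le\epsilon$.

In general, for each resource refuse the first agent whose simulated consumption of it is at least $T$. Round up the consumptions of the agents who are not refused. If a resource caused a refusal, its total consumption is at most $(N-T)+T=N$. Otherwise it is at most $T^2\le N$. At most $p$ agents are refused, so the utility lost is at most $p$.
\end{proof}

The surplus of an agent at prices $\lambda\in\bR_+^p$ is
\[
\varphi(\lambda,\delta)=\max_{(u,a)\in\delta}(u-a\T\lambda)\in[0,1].
\]
It is non-increasing in each entry of $\lambda$. For a finite list $G$ of agents and $b\in\cS$, define the smoothed dual value
\begin{equation}\label{eq:Phi}
\Phi(G,b)=-\log\int_{\bR_+^p}\exp\Big(-(b+\one)\T\lambda-\sum_{\delta\in G}\varphi(\lambda,\delta)\Big)\,d\lambda .
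\end{equation}
We have $\Phi(\emptyset,b)=\sum_j\log(b_j+1)\in[0,\Gamma]$, and adding an agent to $G$ increases $\Phi$ by an amount in $[0,1]$.

Write $G+\delta$ for the list $G$ with $\delta$ appended. For $b'\le b$, the loss from fixing the share of the new agent $\delta$ at $b-b'$ is
\begin{equation}\label{eq:g}
g(G;b,b',\delta)=\Phi(G+\delta,b)-w(\delta,b-b')-\Phi(G,b').
\end{equation}

\begin{lemma}\label{lem:soft}
The following statements hold.
\begin{enumerate}
\item For $G=(\delta_1,\dots,\delta_T)$, we have $F\le\Phi(G,B)\le F+\Gamma+p+2$.
\item If $G$ has fewer than $T$ members, then $0\le g\le H$. Changing $\delta$ changes $g$ by at most $2$.
\item Replacing one member of $G$ multiplies $g$ by at most $e^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1: Let $D$ be the minimum of $B\T\lambda+\sum_t\varphi(\lambda,\delta_t)$ over $\lambda\ge0$, attained at $\lambda^\star$. Since $B$ has positive entries, Slater's condition holds, and $D$ is the value of \eqref{eq:F} with every agent replaced by its convex hull. By the Shapley--Folkman lemma \cite{Starr}, a point of $\sum_t\operatorname{conv}\delta_t\subset\bR^{p+1}$ is a sum of points of these convex hulls, all but $p+1$ of which lie in the sets $\delta_t$ themselves. Replacing the exceptional points by the origin preserves feasibility. Hence $F\le D\le F+p+1$.

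For $b=B$, the integrand in \eqref{eq:Phi} is at most $e^{-D-\one\T\lambda}$, so $\Phi(G,B)\ge D$. On $\{\lambda\ge\lambda^\star\}$ the integrand is at least
\[
\exp\big(-D-\one\T\lambda^\star-(N+1)\one\T(\lambda-\lambda^\star)\big).
\]
Moreover $\one\T\lambda^\star\le D/N\le T/N\le1$. Integrating gives $\Phi(G,B)\le D+1+\Gamma$.

Parts 2 and 3: Let $\nu$ be the probability measure whose density is proportional to the integrand that defines $\Phi(G+\delta,b)$. Put
\[
r(\lambda)=\varphi(\lambda,\delta)+(b-b')\T\lambda-w(\delta,b-b').
\]
Using the option that attains $w$ in the definition of $\varphi$ shows that $r\ge0$. By \eqref{eq:Phi} and \eqref{eq:g},
\begin{equation}\label{eq:gibbs}
g=\log\Big(1+\int(e^{r}-1)\,d\nu\Big)\ge0 .
\end{equation}
The upper bound on $g$ follows from $\Phi(G+\delta,b)\le T+\Gamma$ and $\Phi(G,b')\ge0$. Changing $\delta$ changes each of the first two terms in \eqref{eq:g} by at most one.

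Replacing a member of $G$ leaves $r$ unchanged. It changes the integrand and its normalizing constant by a factor of at most $e$ each, so it multiplies the density of $\nu$ by at most $e^2$. Part 3 now follows from \eqref{eq:gibbs} and $\log(1+e^2x)\le e^2\log(1+x)$ for $x\ge0$.
\end{proof}

Let $G_k$ be a list of $k$ independent agents with distribution $\bP$. Define the stage costs
\begin{equation}\label{eq:c}
c_t(b,b',\delta)=\begin{cases}\bE\,g(G_{T-t};b,b',\delta),&t<T,\\ g(\emptyset;b,b',\delta)+\Phi(\emptyset,b'),&t=T.\end{cases}
\end{equation}
They lie in $[0,H]$. For $t=T$, the upper bound holds because $c_T\le\Phi(\emptyset+\delta,b)\le1+\Gamma$. For a grid policy $\pi$, let $J(\pi)=\bE\sum_tc_t(b_{t-1},b_t,\delta_t)$.

\begin{proposition}\label{prop:identity}
There is a number $\kappa\in[0,\Gamma+p+2]$ such that $J(\pi)=R(\pi)+\kappa$ for every grid policy $\pi$.
\end{proposition}

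\begin{proof}
Put $\bar\Phi_k(b)=\bE\Phi(G_k,b)$. Since $\delta_t$ is independent of $b_{t-1}$, for $t<T$ we have
\[
\bE c_t(b_{t-1},b_t,\delta_t)=\bE\bar\Phi_{T-t+1}(b_{t-1})-\bE u_t-\bE\bar\Phi_{T-t}(b_t).
\]
For $t=T$ the same identity holds without the last term. Summing gives $J(\pi)=\bar\Phi_T(B)-\bE\sum_tu_t$. So $\kappa=\bar\Phi_T(B)-\bE F$, and part 1 of Lemma~\ref{lem:soft} bounds it.
\end{proof}

Since $\kappa$ does not depend on the policy, the smoothing leaves the ranking of policies unchanged.

\section{Proofs of Theorems \ref{thm:dp} and \ref{thm:main}}\label{sec:proofs}

In both proofs we may assume $\epsilon\le1/6$. It is also enough to obtain the conclusions with $C\epsilon$ in place of $\epsilon$, because dividing $\epsilon$ by an absolute constant only changes the constant in the sample size.

\subsection{Proof of Theorem \ref{thm:dp}}

Append cost-free stages so that $T=2^d$ with $d\ge1$. Round all costs up to multiples of $1/M$, where $M=\lceil T/\epsilon\rceil$. This preserves \eqref{eq:costs} and changes the cost of each policy by at most $\epsilon$. So we may work with the rounded costs and use Section~\ref{sec:operators}.

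Split the samples into $d$ batches of size $n=\lfloor m/d\rfloor$, and set
\[
\theta=\frac{\epsilon}{2d\log(1+TH)},\qquad q_l=1+2(d-l)\theta\quad(0\le l\le d),\qquad L=\log\frac{4T^2|\cZ_T|}{\beta}.
\]
Thus $2\ge q_0>q_1>\dots>q_d=1$. Both $d$ and $\log(1+TH)$ are at most $C\Lambda_0$, and $L\le C(\Lambda_0+\log(|\cS|/\beta))$. The assumption on $m$ therefore ensures that $\gamma$ in \eqref{eq:gamma} satisfies
\begin{equation}\label{eq:budget}
\gamma Td\le\epsilon .
\end{equation}

\emph{Construction.} The \emph{intervals of level $l$} are the $2^l$ intervals obtained by cutting $[0,T]$ into equal parts. Put $W_T=Y$. For $l=1,\dots,d$ in turn, and for every interval $[i,k]$ of level $l-1$ with midpoint $j$, define
\begin{equation}\label{eq:W}
W_j=\hat\cB^{\,q_l+\theta}_{j,k}W_k,\qquad\text{computed with batch }l.
\end{equation}
This defines $W_t\in\cC_t$ for $t=1,\dots,T$. At stage $t$ and in state $(s,y)$, the policy $\hat\pi$ picks an $s'\in\cN_t(s)$ that minimizes $W_t(s',y+c_t(s,s',\delta_t))$. The estimate is $\hat J=(\hat\cB^{1+\theta}_{0,T}Y)(z_0)-1$, computed with the first batch.

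\emph{The good event.} In \eqref{eq:W}, the function $W_k$ depends only on the batches before the $l$-th. Conditionally on those batches, Proposition~\ref{prop:sandwich} applies. We use it for each of the $T-1$ midpoints, and once more for $\hat J$. With probability at least $1-\beta$ all $T$ conclusions hold, and we assume this from now on. As $q_l+2\theta=q_{l-1}$, every midpoint defined in step $l$ satisfies
\begin{equation}\label{eq:mid}
e^{-\gamma(k-j)}\cB^{q_l}_{j,k}W_k\le W_j\le e^{\gamma(k-j)}\cB^{q_{l-1}}_{j,k}W_k .
\end{equation}
By \eqref{eq:top} and \eqref{eq:budget}, we also have $e^{-\epsilon}(1+J^\star)\le1+\hat J\le e^{2\epsilon}(1+J^\star)$. This proves the claim about $\hat J$.

\emph{An invariant.} For the analysis only, put $W_0=\cB^{q_0}_{0,T}Y$. We claim that for each level $l$ there are numbers $\sigma_{i,k}$, one for each interval $[i,k]$ of that level, such that
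\begin{equation}\label{eq:inv}
\cB^{q_l}_{i,k}W_k\le e^{\sigma_{i,k}}W_i\quad\text{on }\cZ_i,\qquad\sum_{[i,k]\text{ of level }l}\sigma_{i,k}=\gamma Tl .
\end{equation}
For $l=0$ take $\sigma_{0,T}=0$. Suppose that the claim holds at level $l-1$, and split an interval $[i,k]$ of that level at its midpoint $j$. The left inequality in \eqref{eq:mid} gives the required bound on $[j,k]$, with $\sigma_{j,k}=\gamma(k-j)$. For $[i,j]$ we use $q_l\le q_{l-1}$, the right inequality in \eqref{eq:mid}, and the induction hypothesis:
\[
\cB^{q_l}_{i,j}W_j\le\cB^{q_{l-1}}_{i,j}W_j\le e^{\gamma(k-j)}\cB^{q_{l-1}}_{i,k}W_k\le e^{\gamma(k-j)+\sigma_{i,k}}W_i .
\]
So we may take $\sigma_{i,j}=\sigma_{i,k}+\gamma(k-j)$. Then $\sigma_{i,j}+\sigma_{j,k}=\sigma_{i,k}+\gamma(k-i)$. Summing over the intervals of level $l-1$ proves the claim.

\emph{Conclusion.} At level $d$ the intervals have length one, and $q_d=1$. Along the trajectory of $\hat\pi$, inequality \eqref{eq:inv} therefore reads
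\[
\bE[W_t(z_t)\mid z_{t-1}]=(\cB^1_tW_t)(z_{t-1})\le e^{\sigma_{t-1,t}}W_{t-1}(z_{t-1}).
\]
Iterating this, and using \eqref{eq:budget} and \eqref{eq:top}, we obtain
\[
1+J(\hat\pi)=\bE W_T(z_T)\le e^{\gamma Td}W_0(z_0)\le e^\epsilon(1+TH)^{2d\theta}(1+J^\star)=e^{2\epsilon}(1+J^\star).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We use the notation of Section~\ref{sec:duality}. Note that $\Gamma\le Cp\Lambda$ and $\log(4TH/\epsilon)\le C\Lambda$. Split the record into two halves. The first is used to estimate the costs \eqref{eq:c}, and the second to solve the resulting dynamic program.

\emph{Estimating the costs.} For $t<T$, let $\tilde c_t(b,b',\delta)$ be the average of $g(G;b,b',\delta)$ over all subsets $G$ of size $T-t$ of the first half. Put $\tilde c_T=c_T$. None of these functions requires knowledge of $\bP$. By part 2 of Lemma~\ref{lem:soft}, the costs $\tilde c_t/2$ satisfy \eqref{eq:costs} for every record.

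Fix $t<T$, $b'\le b$ and $\delta$. By Lemma~\ref{lem:soft}, the function $f(G)=g(G;b,b',\delta)+\epsilon/T$ satisfies the assumptions of Lemma~\ref{lem:U} with $K=1+TH/\epsilon$. The corresponding $v$ is at most $CT\Lambda/m$. Since $e^\epsilon-1\le2\epsilon$, we get
\begin{equation}\label{eq:rel}
|\tilde c_t(b,b',\delta)-c_t(b,b',\delta)|\le2\epsilon\big(c_t(b,b',\delta)+\epsilon/T\big),
\end{equation}
except with probability $2\exp(-\epsilon^2m/(CT\Lambda))$.

Let $\mathcal E_t$ be the set of agents $\delta$ for which \eqref{eq:rel} fails for some pair $(b,b')$. This set depends on the first half of the record. By Fubini's theorem and \eqref{eq:m},
\[
\bE\sum_{t<T}\bP(\mathcal E_t)\le2Te^{2\Gamma}\exp\Big(-\frac{\epsilon^2m}{CT\Lambda}\Big)\le\frac{\beta\epsilon}{2H}.
\]
By Markov's inequality, $\sum_t\bP(\mathcal E_t)\le\epsilon/H$ with probability at least $1-\beta/2$. Fix a first half for which this holds.

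Let $\tilde J(\pi)$ be the expected sum of the costs $\tilde c_t$ under a grid policy $\pi$, when the arriving agents have distribution $\bP$. We apply \eqref{eq:rel} when $\delta_t\notin\mathcal E_t$, and the bound $|\tilde c_t-c_t|\le H$ otherwise. This gives, for all grid policies simultaneously,
\begin{equation}\label{eq:uniform}
|\tilde J(\pi)-J(\pi)|\le2\epsilon J(\pi)+2\epsilon^2+\epsilon\le3\epsilon(1+J(\pi)).
\end{equation}
In particular, the minima $\tilde J^\star$ and $J^\star$ over grid policies differ by at most $3\epsilon(1+J^\star)$.

\emph{Solving the dynamic program.} Apply Theorem~\ref{thm:dp} to the second half of the record, with states $\cS$, initial state $B$, successor sets $\cN_t(b)=\{b'\in\cS:b'\le b\}$, costs $\tilde c_t/2$ and failure probability $\beta/2$. Its sample size condition follows from \eqref{eq:m}. It returns a grid policy $\hat\pi$ and a number $\hat J$, and we put $\hat R=2\hat J$.

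With probability at least $1-\beta/2$, both $\tilde J(\hat\pi)$ and $\hat R$ are within $\epsilon(2+\tilde J^\star)$ of $\tilde J^\star$. Together with \eqref{eq:uniform} and $\epsilon\le1/6$, this yields
\[
J(\hat\pi)-J^\star\le C\epsilon(1+J^\star),\qquad|\hat R-J^\star|\le C\epsilon(1+J^\star).
\]
By Proposition~\ref{prop:identity}, $J(\hat\pi)-J^\star=R(\hat\pi)-R^\star_{\rm g}$ and $J^\star=R^\star_{\rm g}+\kappa$. By Lemma~\ref{lem:grid}, $R^\star\le J^\star\le R^\star+Cp\Lambda$. Hence
\[
R(\hat\pi)\le R^\star_{\rm g}+C\epsilon(R^\star+p\Lambda),\qquad|\hat R-R^\star|\le C\epsilon R^\star+Cp\Lambda .
\]
Finally, Lemma~\ref{lem:grid} gives $R^\star_{\rm g}\le R^\star+\epsilon+\chi p$, which completes the proof. \qed

\begin{remark}
The construction \eqref{eq:W} uses a number of cost evaluations that is polynomial in $|\cS|$, $T$, $H$, $1/\epsilon$ and $m$. The average that defines $\tilde c_t$ can be taken over polynomially many random subsets: by Hoeffding's inequality this adds at most $\epsilon/T$ to the right side of \eqref{eq:rel}, with a failure probability as small as required. Even so, Theorem~\ref{thm:main} is a statement about data and not about fast computation. The state space has $(N+1)^p$ points, so the running time is exponential in $p$, as it is for dynamic programming with a known distribution. \qedstar
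\end{remark}

\section{Illustrative example: cargo loading with a short record}\label{sec:example}

We prove Theorem~\ref{thm:lower} on a version of the cargo loading problem of \cite{FMZPG} that has only a weight limit. The use of a rare middle class of agents follows the lower bound in \cite{AG}.

The aircraft can carry $B=T/2$ units. Each customer offers one unit of divisible freight at a rate $v\in\{0,\frac12,1\}$, so that $\delta=\{(vx,x):0\le x\le1\}$. Let $\eta=\sqrt{(\log T)/T}$, with $T$ large enough that $\eta\le1/20$. Define two markets by
\[
\bP_\pm\{v=1\}=\tfrac12\pm2\eta,\qquad\bP_\pm\{v=\tfrac12\}=\eta .
\]
Under $\bP_+$, call the arrivals \emph{typical} if at least $T/2$ customers have $v=1$. Under $\bP_-$, call them typical if at most $T/2$ customers have $v>0$. By Hoeffding's inequality, the arrivals are typical with probability at least $1-T^{-2}$ in each market.

A carrier who knows the market loses almost nothing by committing. Under $\bP_+$ it accepts only the rate $1$, and under $\bP_-$ it accepts every positive rate, in both cases while capacity lasts. On typical arrivals it collects $F$. So $R^\star\le1/T$ in both markets.

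Now consider any rule, and let $x_t$ be the amount accepted from customer $t$. On typical arrivals, the shortfall $F-\sum_tv_tx_t$ is at least
\[
\frac12\sum_{t:\,v_t=1/2}x_t\quad\text{under }\bP_+,\qquad\frac12\sum_{t:\,v_t=1/2}(1-x_t)\quad\text{under }\bP_- ,
\]
and it is never negative. Let $\xi_t\in[0,1]$ be the expected amount that the rule would accept if $v_t=\frac12$, given the record and the first $t-1$ customers. Put $k=\lfloor1/(288\eta^2)\rfloor$, so that $m\le k$. Keeping only the first $k$ customers in the two sums, we get
\[
\bE_+R(\hat\pi)+\bE_-R(\hat\pi)\ge\frac\eta2\sum_{t=1}^k\big(\bE_+\xi_t+1-\bE_-\xi_t\big)-\frac1T .
\]

The relative entropy of $\bP_+$ with respect to $\bP_-$ is at most their $\chi^2$ divergence, which is
\[
\frac{16\eta^2}{1/2-2\eta}+\frac{16\eta^2}{1/2+\eta}\le72\eta^2 .
\]
For $t\le k$, the variable $\xi_t$ depends on at most $2k$ customers. Their two joint laws have relative entropy at most $1/2$, so Pinsker's inequality gives $|\bE_+\xi_t-\bE_-\xi_t|\le1/2$. The two expected regrets therefore add up to at least $\eta k/4-1/T$. This is of order $\sqrt{T/\log T}$, which proves Theorem~\ref{thm:lower}. \qed

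\section{Concluding remarks}\label{sec:conc}

For a fixed number of resources and a fixed accuracy, the optimal policy for $T$ arriving agents can be learned from $T$ past agents, up to logarithmic factors, and in general not from fewer. The guarantee holds for each distribution and each budget separately, and the same record certifies how much the operator would gain by waiting. The bisection scheme behind it applies to any finite-state problem with i.i.d.\ inputs whose costs satisfy \eqref{eq:costs}.

Three questions remain open. We have not determined the best dependence of \eqref{eq:m} on $p$ and $\epsilon$, nor the best power of the logarithm. We do not know whether \eqref{eq:main1} can be achieved in time polynomial in $p$. Finally, equality budgets and agents who supply resources, both allowed in \cite{FMZPG}, would need a substitute for the option of refusing an agent, on which Section~\ref{sec:duality} relies.

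\end{document}
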